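\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sound waves and stability of the compactified D0-D4 brane system\\
at arbitrary D0-brane density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sound in the black D4-brane background with smeared D0-branes,
keeping all fluctuations of its 5d effective theory and making no expansion
in the D0-brane density. The dispersion relation was known through second
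order in the momentum. We obtain it analytically through sixth order, and
show that to all orders it is governed by one function which does not depend
on the density. We then prove that at every density all quasinormal modes
with real nonzero momentum decay, and that at complex momentum they obey the
causality bound $\im\omega\le|\im q|$. The proof also gives this bound for all
gravitational channels of the planar $\mathrm{AdS}_{d+1}$ black brane with
$d\ge3$. Both results rest on a form of the sound-channel equation which is
free of spurious singularities.
\end{abstract}

\section{Introduction}

Gauge/gravity duality identifies the collective excitations of a strongly
coupled plasma with the quasinormal modes of a black brane \cite{KS}. Among
top-down models of QCD, the Witten-Sakai-Sugimoto model \cite{Witten,SS} is
simple enough for the sound mode to be found analytically. In its black
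D4-brane phase one has \cite{BB}
\begin{equation}
\omega=v_s q-i\,\Gamma_s\,\frac{q^2}{2\pi T}+\cO(q^3),
\qquad v_s=\frac1{\sqrt5},\quad \Gamma_s=\frac25 .
\label{BB}
\end{equation}
Smearing D0-branes over the D4-branes deforms this model. The deformation
describes a $\theta$ angle in the bubble geometry \cite{WXZ}, and a chemical
potential in the black brane geometry \cite{WCH}.

Cai and Li \cite{CL} reduced the black D0-D4 system to five dimensions and
studied its sound mode for small D0-brane density $\A$. With the fluctuation
of the Ramond-Ramond vector switched off, they reported
$v_s\simeq(1-2\A)/\sqrt5$ and $\Gamma_s\simeq\frac25+\frac45\A$. Wu, Chen and
Huang \cite{WCH} derived the first-order hydrodynamics at finite $\A$, which
gives the dispersion relation through $q^2$. That order is also covered by the
Kaluza-Klein reduction of a moving neutral fluid, due to Gout\'eraux et al.\
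\cite{GSSST} and Di Dato \cite{DiDato}, following \cite{KSk}. We take the idea
of the uplift from these works.

More is known without charge. For AdS black branes of any dimension, He et al.\
\cite{He} derived the sound dispersion relation through $q^4$ and proposed
the $q^5$ term on the basis of a conjecture. Expansions are also available for
$\mathrm{AdS}_4$ \cite{Aminov} and for large dimension \cite{EST}. Outside the
hydrodynamic regime, microcausality requires $\im\omega\le|\im q|$
\cite{HSSW}, which amounts to stability in every Lorentz frame
\cite{Gavassino}. Spectra of boosted branes were examined recently in
\cite{Hoult,AGR}, and violations of the bound were found in higher-derivative
gravity \cite{BHK,BK}. We are not aware of a derivation of the bound from the
Einstein equations in the sound channel. As we shall see, the stability of the
D0-D4 system at \emph{real} momentum is a case of this complex-momentum
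problem.

This paper has two results, both valid for every $\A$. To state the first, put
$\w=\omega/4\pi T$ and $\q=q/4\pi T$. The sound mode satisfies
\begin{equation}
\w^2=v_s^2\q^2\,\frac{1+10R(-i\w)}{1+10v_s^2R(-i\w)},
\qquad
\frac1{v_s^{2}}=3+2\sqrt{1+\frac{4\A^2}{9U_\Lambda^6}},
\label{main}
\end{equation}
where $U_\Lambda$ is the position of the horizon, and $R$ is analytic near the
origin and independent of $\A$. We compute $R$ through fifth order, which gives
$\omega(q)$ through $q^6$ in (\ref{disp}) and (\ref{Pj}). To our knowledge the
$q^5$ and $q^6$ terms had not been derived even at $\A=0$. The first two terms
correct the result of \cite{CL}.

The second result is that every quasinormal mode of the 5d theory,
hydrodynamic or not, obeys
\begin{equation}
\im\omega<0\quad\text{for real }q\neq0,
\qquad\qquad
\im\omega\le|\im q|\quad\text{for complex }q .
\label{stab}
\end{equation}

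Section 2 recalls the background, and section 3 lifts it to seven dimensions.
In section 4 we decouple the fluctuations and remove the spurious singularity
of the sound equation. Section 5 derives the dispersion relation and section 6
proves (\ref{stab}). We close with a summary and discussion. An estimate at
large frequency is given in the Appendix.

\section{Review of the D0-D4 background}

In this section we fix the notation, following \cite{CL,WCH}. The string
coupling and the D4-brane radius are set to one. Reducing type IIA
supergravity in the Einstein frame with
\begin{equation}
ds_{10}^2=e^{-\frac{10}3\phi_1}ds_5^2+e^{2\phi_1+8\phi_2}(dx^4)^2
+e^{2\phi_1-2\phi_2}d\Omega_4^2
\end{equation}
gives the 5d Lagrangian
\begin{align}
\mathcal L&=\mathcal R-\tfrac12(\partial\Phi)^2-\tfrac{40}3(\partial\phi_1)^2
-20(\partial\phi_2)^2-\mathcal P
-\tfrac14e^{\frac{10}3\phi_1+\frac32\Phi}F_{ab}F^{ab},\nonumber\\
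\mathcal P&=\tfrac92e^{\frac12\Phi-\frac{34}3\phi_1+8\phi_2}
-12e^{-\frac{16}3\phi_1+2\phi_2}.
\label{L5}
\end{align}
Here $F=dC$ is normalized as in \cite{WCH}, and $\phi_1,\phi_2$ are the scalars
called $f,w$ in \cite{CL}. The black D0-D4 solution is
\begin{gather}
ds_5^2=U^{5/3}H_0^{1/3}\Big(-\frac f{H_0}dt^2+d\vec x^{\,2}
+\frac{dU^2}{U^3f}\Big),\qquad
C=-\frac{y\sinh\alpha\cosh\alpha}{H_0}\,dt,\nonumber\\
e^\Phi=(UH_0)^{3/4},\qquad e^{\phi_1}=U^{13/80}H_0^{1/16},\qquad
e^{\phi_2}=U^{1/10},
\label{bg}
\end{gather}
where $y=U_\Lambda^3/U^3$, $f=1-y$ and $H_0=1+y\sinh^2\alpha$. The D0-brane
density and the temperature are
\begin{equation}
\A=3U_\Lambda^3\sinh\alpha\cosh\alpha,\qquad
T=\frac{3U_\Lambda^{1/2}}{4\pi\cosh\alpha}.
\label{AT}
\end{equation}

\section{Uplift to the 7d theory}

The fluctuations are easiest to separate after restoring the M-theory circle
$\psi$. So let us write
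\begin{equation}
ds_{11}^2=e^{-\Phi/6}ds_{10}^2+e^{4\Phi/3}(d\psi+C)^2
=ds_7^2+e^{2B}d\Omega_4^2,\qquad B=\phi_1-\phi_2-\frac\Phi{12}.
\end{equation}
In the corresponding combination of the three scalar equations of (\ref{L5})
the vector field cancels, leaving
\begin{equation}
\nabla^2B=3e^{-\frac{16}3\phi_1+2\phi_2}\big(1-e^{-6B}\big).
\label{Beq}
\end{equation}
Since $B=0$ on the background, $\delta B$ obeys a closed linear equation. When
$B=0$, the remaining equations are the Freund-Rubin equations
$\mathcal R_{MN}=-\frac32g_{MN}$ for $ds_7^2$. Hence a mode of the 5d theory
either contains a nonzero mode of $\delta B$, or is a 7d graviton independent
of $x^4$ and $\psi$.

For the solution (\ref{bg}) one finds
\begin{equation}
ds_7^2=U\big[-f\,d\tilde t^{\,2}+d\vec x^{\,2}+(dx^4)^2+d\tilde\psi^2\big]
+\frac{dU^2}{U^2f},
\end{equation}
with $\tilde t=t\cosh\alpha-\psi\sinh\alpha$ and
$\tilde\psi=\psi\cosh\alpha-t\sinh\alpha$. This is the $\mathrm{AdS}_7$ black
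brane, with rest-frame temperature $T\cosh\alpha$. In units of
$4\pi T\cosh\alpha$, the wave $e^{-i\omega t+iqx^3}$ has rest-frame frequency
$\w$ and rest-frame momentum
\begin{equation}
\mathbf k=\frac{\q}{\cosh\alpha}\,\mathbf e_3-\w\tanh\alpha\;\mathbf e_{\tilde\psi},
\qquad\text{so that}\qquad
\mathbf k\cdot\mathbf k-\w^2=\frac{\q^2-\w^2}{\cosh^2\alpha}.
\label{map}
\end{equation}
Note that $\mathbf k$ is complex even for real $q$. The stability of the
neutral brane at real momentum therefore does not directly give the stability
of the D0-D4 system.

\section{Fluctuations}

In this section we collect the decoupled equations and construct the function
whose zeros are the sound-channel modes. We treat the $\mathrm{AdS}_{d+1}$
black brane with any $d\ge3$, writing its blackening factor as $f=1-y$. The
D0-D4 system is the case $d=6$. Let $x=-\ln f$, so that the boundary is at $x=0$
and the horizon is at $x=\infty$. A prime means $d/dx=f\,d/dy$. Define
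\begin{gather}
\sigma=-i\w,\qquad \kappa=\mathbf k\cdot\mathbf k,\qquad \epsilon=\frac2d,\qquad
N=d-2,\qquad \gamma=\frac{N}{2(d-1)}=\frac{1-\epsilon}{2-\epsilon},\nonumber\\
g=y^{\epsilon-2},\qquad V=(\sigma^2+\kappa f)\,g,\qquad
M=\sigma^2+(1-\gamma)\kappa,\qquad L=M+\gamma\kappa f .
\end{gather}

The gravitons are described by the gauge invariant variables of Kovtun and
Starinets \cite{KS}, extended to other dimensions in \cite{MT,Morgan}. In our
notation their equations are
\begin{align}
\text{tensor:}\qquad&Z''=\Big(V+\frac{\mu f}{y^2}\Big)Z,\qquad \mu=0,
\label{tensor}\\
\text{shear:}\qquad&\Big(\frac{Z'}{\sigma^2+\kappa f}\Big)'=gZ,
\label{shear}\\
\text{sound:}\qquad&Z''-\frac{2L'}LZ'-\Big(\frac{L'}L+V\Big)Z=0 .
\label{sound}
\end{align}
For $d=6$, rewriting (\ref{sound}) in the coordinate $\sqrt f$ gives the
homogeneous equation for $Z_H$ of \cite{BB}, or of \cite{CL} at $\A=0$.
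Linearizing (\ref{Beq}) gives (\ref{tensor}) with $\mu=2$. A quasinormal mode
is a nonzero solution that vanishes at the boundary and is incoming, i.e.\
equal to $f^\sigma$ times a function regular at the horizon.\footnote{For
complex $\mathbf k$ with $\kappa\ne0$, a complex rotation aligns $\mathbf k$
with an axis, and the usual decomposition applies. If $\mathbf k\neq0$ is null
and $\w\ne0$, grade the perturbation by helicity in the plane of
$\re\mathbf k$ and $\im\mathbf k$. Every factor of $\mathbf k$ shifts the
helicity in the same direction. The field equations and gauge transformations
are thus triangular, with the diagonal blocks of $\mathbf k=0$. The first
component that cannot be gauged away is then a mode of (\ref{tensor}) with
$\kappa=0$. So these points carry no further frequencies.}

The sound sector of the 5d theory has five gauge invariant variables, coming
from the metric, the vector and the three scalars. They now separate into
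$\delta B$, two tensor polarizations, one shear polarization and one sound
polarization. The shear polarization carries the diffusion of the D0-brane
charge, and the sound wave belongs to (\ref{sound}).

The difficulty with (\ref{sound}) is its singularity at $L=0$, whose position
depends on $\sigma^2/\kappa$. It can be removed thanks to the identities
\begin{equation}
L''=-L',\qquad V'=Lg'.
\label{ids}
\end{equation}
Consider the system
\begin{equation}
Z'+\tfrac12Z=Ln,\qquad n''=Vn+g'Z,
\label{sys}
\end{equation}
together with the quantity
\begin{equation}
\mathcal C=L\big(n'-\tfrac12n\big)-L'n-\big(V-\tfrac14\big)Z .
\label{con}
\end{equation}
By the first equation in (\ref{sys}), $\mathcal C$ equals the left side of
(\ref{sound}). By both equations and (\ref{ids}), $\mathcal C'=-\mathcal C/2$.
Thus (\ref{sound}) is the sector $\mathcal C=0$ of (\ref{sys}), whose
coefficients are polynomial in $\sigma,\kappa$ and regular for $0<x<\infty$.

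At the horizon we insert $(n,Z)=f^\sigma\sum_{j\ge0}(n_j,Z_j)f^j$. The first
equation gives
\begin{equation}
\big(\tfrac12-\sigma-j\big)Z_j=Mn_j+\gamma\kappa\,n_{j-1},
\qquad\text{and we choose}\quad n_0=1-2\sigma,\quad Z_0=2M .
\label{frob}
\end{equation}
The second expresses $j(j+2\sigma)n_j$ through earlier coefficients. This
Frobenius solution is therefore analytic in $(\sigma,\kappa)$ for
$\re\sigma>-\frac12$ and all $\kappa$. On it, $\mathcal C$ is both a multiple
of $f^{1/2}$ and $f^\sigma$ times a power series. So $\mathcal C=0$ for
$\sigma\neq\frac12$, and by continuity also for $\sigma=\frac12$. From now on
$(n,Z)$ denotes this incoming solution.

At the boundary, the vector $\mathbf Y=(Z,\,y^{1-\epsilon}n,\,y^{2-\epsilon}n')$
satisfies
\begin{equation}
y\,\partial_y\mathbf Y=\left[\begin{pmatrix}0&0&0\\0&1-\epsilon&1\\
\epsilon-2&0&2-\epsilon\end{pmatrix}+\cO(y^\epsilon)\right]\mathbf Y .
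\end{equation}
This is a regular singular point in the variable $y^{1/d}$, with behaviours
$y^0$, $y^{1-\epsilon}$ and $y^{2-\epsilon}$ for all $\sigma,\kappa$.
By Gronwall's inequality $\mathbf Y$ is bounded as $y\to0$, locally uniformly
in the parameters. Since $y\partial_yZ=\cO(y^\epsilon)$, the limit
\begin{equation}
\F(\sigma,\kappa)=\lim_{x\to0}Z
\end{equation}
is locally uniform, and $\F$ is analytic. Its zeros are the sound-channel
modes. The null vector of the above matrix has a nonzero first entry. Hence
$\F=0$ forces $\mathbf Y=\cO(y^{1-\epsilon})$, that is,
\begin{equation}
\F=0\quad\Longrightarrow\quad n=\cO(1)\ \text{ as }x\to0,\qquad
Z=e^{-x/2}\int_0^xe^{\tilde x/2}Ln\,d\tilde x .
\label{bc}
\end{equation}

\section{Hydrodynamic limit at finite $\A$}

In this section we solve $\F=0$ near the origin and apply (\ref{map}).
Let $\tilde L=M-\gamma\kappa f$. The recursion (\ref{frob}) gives $Z=2\tilde L$
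at lowest order, so
\begin{equation}
\F=2\Big(\sigma^2+\frac\kappa{d-1}\Big)+\cO(\sigma^3,\sigma\kappa,\kappa^2).
\end{equation}
As in \cite{GKST}, the implicit function theorem shows that the zeros near the
origin form one analytic curve, $\kappa=\kappa_s(\sigma)=-(d-1)\sigma^2+\dots$.
We parametrize it by an analytic function $R(\sigma)$ with $R(0)=0$:
\begin{equation}
L_0\equiv\sigma^2+\kappa_s=-\frac{N\sigma^2}{1+2(d-1)R},
\qquad\text{equivalently}\qquad 2\gamma\kappa_s=L_0(1+2R).
\label{Rdef}
\end{equation}
For $d=6$, (\ref{map}) turns this into
\begin{equation}
\q^2=\w^2\left[1+\frac{4\cosh^2\alpha}{1+10R(-i\w)}\right].
\end{equation}
Thus $v_s^{-2}=1+4\cosh^2\alpha$, and with (\ref{AT}) we obtain (\ref{main}).

It remains to compute $R$. On the curve (\ref{Rdef}) we introduce
\begin{gather}
r=R-\sigma,\qquad \rho=-\frac{n'}n-\sigma,\qquad \zeta=\frac Zn-L_0y,\qquad
h=y^{\epsilon-1}-1,\nonumber\\
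u=V-\sigma^2=\sigma^2h-\frac dNL_0h',\qquad
S=u+\frac{L_0}\gamma h'=\sigma^2h+L_0h' .
\end{gather}
Using $yg'=h'/\gamma$ and $L=L_0[1-(\frac12+R)y]$, the second equation of
(\ref{sys}) and the constraint $\mathcal C=0$ become, without approximation,
\begin{align}
\rho'-2\sigma\rho&=-S+\rho^2-g'\zeta,\label{ric}\\
(1-4V)\,\zeta&=4L(\rho-r)+4L_0y\,(V-R^2).\label{zeta}
\end{align}
We expand these in $\sigma$ at fixed $x$. The coefficients of $\rho$ decay
like $f$ at the horizon, so (\ref{ric}) gives $\rho=\cO(\sigma^2)$.

To impose the boundary condition we need the form of the coefficients near
$y=0$. Each iteration of (\ref{sys}) brings a factor $y^\epsilon$ together with
at least two powers of $\sigma$. Assume $d\neq4$, so that neither $\epsilon$ nor
$2\epsilon$ is an integer and the first two iterations produce no logarithms.
By induction, for $m\le5$ the coefficient of $\sigma^m$ in $n$ and in
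$Z/\sigma^2$ is a sum over $0\le j\le m/2$ of $y^{j\epsilon}$ times a Laurent
series in $y$. The term $j=0$ is regular. We write $\ct$ for its value at
$y=0$, which is the constant term of the expansion. To this order $\ct$ is
multiplicative, $\ct V=0$, and $\F=0$ means $\ct\zeta=0$. The constant term of
(\ref{zeta}) then gives\footnote{For $d=4$ the same argument holds with error
$\cO(\sigma^4)$. In particular $R=\sigma+\cO(\sigma^2)$ for every $d\geq3$,
which is all that section 6 uses.}
\begin{equation}
r=\ct\rho+\cO(\sigma^6).
\label{rct}
\end{equation}
It follows that $r=\cO(\sigma^2)$ and $\zeta=\cO(\sigma^4)$.

For $X$ decaying at the horizon, define the finite-part integral
\begin{equation}
\langle X\rangle=\ct\int_x^\infty f^{2\sigma}X\,d\tilde x,
\qquad\text{which obeys}\qquad
\langle X'-2\sigma X\rangle=-\ct X .
\label{ibp}
\end{equation}
Then (\ref{ric}) and (\ref{rct}) give
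\begin{equation}
r=\langle S\rangle-\langle\rho^2\rangle+\langle g'\zeta\rangle+\cO(\sigma^6).
\label{three}
\end{equation}
Euler's Beta integral yields
\begin{equation}
\cH_a\equiv\langle y^{a-1}-1\rangle
=\frac1{2\sigma}\left[\frac{\Gamma(a)\Gamma(1+2\sigma)}{\Gamma(a+2\sigma)}-1\right].
\label{Ha}
\end{equation}
Let $\Theta=f^{-2\sigma}\int_x^\infty f^{2\sigma}h\,d\tilde x$, so that
$\Theta'=2\sigma\Theta-h$. We shall need only
\begin{equation}
\cH=\langle h\rangle=\cH_\epsilon,\qquad
\cK=\langle h^2\rangle=\cH_{2\epsilon-1}-2\cH_\epsilon,\qquad
\cJ=\langle\Theta^2\rangle,\qquad \lambda=\sigma^2+2\sigma L_0 .
\label{HKJ}
\end{equation}
Indeed, (\ref{ibp}) with $X=h,\ h^2,\ \Theta^2$, and one more Beta integral,
give
\begin{gather}
\langle h'\rangle=1+2\sigma\cH,\qquad
\langle hh'\rangle=\sigma\cK-\tfrac12,\qquad
2\langle h\Theta\rangle=\cH^2+2\sigma\cJ,\nonumber\\
\big(1+\gamma^{-1}\big)\langle h'^2\rangle
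=\tfrac12(1+2\sigma)\big(1+2\sigma\cK+4\sigma\cH\big).
\end{gather}

By (\ref{ric}), $\rho=\lambda\Theta-L_0h+\cO(\sigma^4)$. The first two terms of
(\ref{three}) are therefore
\begin{equation}
\langle S\rangle=L_0+\lambda\cH,\qquad
\langle\rho^2\rangle=\lambda\sigma^2\cJ-\lambda L_0\cH^2+L_0^2\cK+\cO(\sigma^6).
\end{equation}
For the third, (\ref{zeta}) and (\ref{ids}) give
\begin{equation}
g'\zeta=4u'(\rho-r)+\frac{4L_0}\gamma h'\,(u-2\sigma r)+\cO(\sigma^6).
\end{equation}
We apply (\ref{ibp}) to $X=u(\rho-r)$, whose constant term vanishes to this
order. This replaces $\langle u'(\rho-r)\rangle$ by
$\langle u(S-2\sigma r)\rangle$. Since $1+\gamma^{-1}-d/N=2$, we find up to
$\cO(\sigma^6)$
\begin{align}
\langle g'\zeta\rangle
&=4\Big\langle\sigma^4h^2+2\sigma^2L_0hh'
-\frac dN\big(1+\gamma^{-1}\big)L_0^2h'^2\Big\rangle-8\sigma r\langle S\rangle
\nonumber\\
&=4\sigma^2\lambda\cK-4\sigma^2L_0
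-\frac{2d}NL_0^2(1+2\sigma)\big(1+2\sigma\cK+4\sigma\cH\big)-8\sigma r^2 .
\end{align}
Finally, (\ref{Rdef}) implies $(1+2\sigma)L_0=-N\lambda$ and
$\sigma^2=(1+2N\sigma)\lambda$, both up to $\cO(\sigma^4)$. Adding the three
terms, we arrive at
\begin{align}
R={}&\sigma+(1-4\sigma^2)L_0+\lambda\cH
+\lambda L_0\big(\cH^2+2d+8d\sigma\cH\big)\nonumber\\
&-\lambda\sigma^2\cJ-d(d-4)\lambda^2\cK-8\sigma(R-\sigma)^2+\cO(\sigma^6).
\label{Req}
\end{align}
Together with (\ref{Rdef}), this determines $R$ by iteration.

Now set $d=6$, and define constants by the expansions
\begin{equation}
\cH=h_1-2h_2\sigma+4h_3\sigma^2-8h_4\sigma^3+\dots,\quad
\cK=K_0-2K_1\sigma+\dots,\quad
\cJ=J_0-2(J_1+h_2^2)\sigma+\dots
\end{equation}
The $h_j$ and $K_j$ are Taylor coefficients of the Gamma functions in
(\ref{Ha}) with $a=\pm\frac13$. For example,
\begin{equation}
h_1=\frac32\ln3+\frac\pi{2\sqrt3},\qquad K_0=-3-\frac\pi{\sqrt3}-h_1 .
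\end{equation}
The other two constants are convergent integrals of elementary functions.
With $s=y^{1/3}$,
\begin{equation}
J_m=\int_0^1\big[-\ln(1-s^3)\big]^m
\left[\frac32\ln\frac3{1+s+s^2}+\sqrt3\arctan\frac{1-s}{\sqrt3(1+s)}\right]^2
\frac{3s^2\,ds}{1-s^3},
\end{equation}
where the second bracket is $\Theta$ at $\sigma=0$. Iterating (\ref{Req})
gives $R=\sigma+\sum_{j\ge2}r_j\sigma^j$ with
\begin{align}
r_2={}&h_1-4,\nonumber\\
r_3={}&40-8h_1-2h_2,\nonumber\\
r_4={}&-592+120h_1-4h_1^2+16h_2+4h_3-J_0-12K_0,\nonumber\\
r_5={}&9376-2368h_1+144h_1^2-240h_2+16h_1h_2+2h_2^2-32h_3-8h_4\nonumber\\
&+8J_0+2J_1+192K_0+24K_1 .
\label{rj}
\end{align}
For orientation, $r_2\approx-1.445$, $r_3\approx17.64$, $r_4\approx-205.3$ and
$r_5\approx2655$.

To solve (\ref{main}) for the frequency, put $\nu=v_s^2$ and $\p=\pm v_s\q$.
By Lagrange inversion, the coefficient of $(-i\p)^j$ in $\sigma$ is $1/j$ times
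the coefficient of $\sigma^{j-1}$ in $[(1+10R)/(1+10\nu R)]^{j/2}$. Hence
\begin{equation}
\boxed{\;\w=\p+5(1-\nu)\Big[-i\p^2-P_3\,\p^3+iP_4\,\p^4+P_5\,\p^5-iP_6\,\p^6\Big]
+\cO(\p^7),\;}
\label{disp}
\end{equation}
where
\begin{align}
P_3={}&r_2+\tfrac52(1-5\nu),\nonumber\\
P_4={}&r_3+10(1-3\nu)r_2-100\nu(1-2\nu),\nonumber\\
P_5={}&r_4+\tfrac52(3-7\nu)(2r_3+r_2^2)+\tfrac{75}2(1-14\nu+21\nu^2)r_2
-\tfrac{125}8(1+21\nu-189\nu^2+231\nu^3),\nonumber\\
P_6={}&r_5+20(1-2\nu)(r_4+r_2r_3)+100(1-8\nu+10\nu^2)(r_3+r_2^2)\nonumber\\
&-4000\nu(1-5\nu+5\nu^2)r_2+10^4\nu^2(2-8\nu+7\nu^2).
\label{Pj}
\end{align}
At every order, the coefficient of $\p^j$ is a polynomial in $v_s^2$ of degree
$j-1$. The map $\sigma\mapsto-i\p$ has unit derivative at the origin and is
analytic uniformly for $0\le\nu\le\frac15$. The full series therefore converges
for $|\q|<c/v_s$, with a constant $c>0$ independent of the density.

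Equation (\ref{Req}) admits three checks. First, for $d=4$ its terms through
$\sigma^3$ give the cubic and quartic coefficients
$(3-2\ln2)/(6\sqrt3)$ and $-i(\pi^2-24+24\ln2-12\ln^22)/108$ in units of
$2\pi T$. These are the $\mathcal N=4$ values \cite{BRSSS,GK}. Second, the pole
of $\cK$ at $d=4$ is cancelled by its prefactor. Third, for $d\to\infty$ one
has $h_1\simeq d/2$ and $K_0\simeq-3d/4$, so that
$r_j/d^{j-1}\to-\frac12,\,1,\,-\frac52,\,7$ for $j=2,\dots,5$. These are exactly
the values for which the neutral dispersion relation has no terms of orders
three to six, as the large-$d$ solution \cite{EST} requires.

\section{Stability at arbitrary momentum}

In this section we leave the hydrodynamic limit and prove the following
statement, for every $d\ge3$ and $\mu\ge0$.
\begin{quote}
\emph{Let $\mathbf k=\mathbf a+\w\mathbf v$, where $\mathbf a,\mathbf v$ are real
vectors and $v=|\mathbf v|<1$. Then} (\ref{tensor})--(\ref{sound}) \emph{have no
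quasinormal mode with $\im\w\ge0$, except possibly when $\w=0$ and
$\mathbf a=0$.}
\end{quote}
Any pair with $\im\w>|\im\mathbf k|$ has this form, with
$\mathbf v=\im\mathbf k/\im\w$. So the statement gives the causality bound for
the AdS black brane. It also gives (\ref{stab}). For real $q\neq0$, the
momentum (\ref{map}) has the stated form with $\mathbf a\neq0$ and
$v=|\tanh\alpha|$. If instead $\im\w>|\im\q|$, then (\ref{map}) implies
$\im\w>|\im\mathbf k|$.

The tensor and shear equations yield to an energy argument of the type used in
\cite{HH}. Both can be written as $(\varphi'/b)'=Q\varphi$, with
$\varphi=f^\sigma(1+\cO(f))$ at the horizon. For (\ref{tensor}) we take
$\varphi=Z$, $b=1$ and $Q=V+\mu f/y^2$. For (\ref{shear}) we take
$\varphi=Z'/(\sigma^2+\kappa f)$, $b=g$ and $Q=\sigma^2+\kappa f$. In the
latter case $Z=\varphi'/g$, and $\varphi$ is bounded when $Z(0)=0$. In both cases
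$\bar\varphi\varphi'/b$ vanishes at the boundary, and
\begin{equation}
\Big(\frac{\bar\varphi\varphi'}b\Big)'=\frac{|\varphi'|^2}b+Q|\varphi|^2,
\qquad
\re\frac{\sigma^2+\kappa f}\sigma
=\Big(1-v^2f+\frac{\mathbf a^2f}{|\sigma|^2}\Big)\re\sigma .
\end{equation}
If $\re\sigma>0$, the function $\re(\bar\varphi\varphi'/\sigma b)$ increases
strictly from zero, yet it tends to zero at the horizon. If $\sigma\ne0$ is
imaginary, it vanishes identically, yet it tends to $-1$. If $\sigma=0$ and
$\mathbf a\ne0$, then $\bar\varphi\varphi'/b$ increases strictly between two
zero limits. Each case is a contradiction.

In the sound channel the weight $L^{-2}$ is complex, and this argument fails.
We count the zeros of $\F$ instead, in four steps.

\medskip\noindent\emph{(i) $\F\neq0$ for real $\w\neq0$ and real $\kappa$.}
Both $Z$ and $\bar Z$ solve (\ref{sound}). For small $\kappa$, $L$ has no zero,
and their Wronskian is a constant times $L^2$. Evaluating the constant with
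(\ref{frob}) gives
\begin{equation}
\bar Zn-Z\bar n=-8\sigma L .
\label{flux}
\end{equation}
Both sides are real analytic in $\kappa$, so (\ref{flux}) holds for all real
$\kappa$. Suppose $\F=0$. Either $L(0)\ne0$, or $L=-\gamma\kappa y$ with
$\kappa=\w^2\neq0$. In both cases (\ref{bc}) shows that $n$ is bounded and
$Z/L\to0$ as $x\to0$. This contradicts (\ref{flux}).

\medskip\noindent\emph{(ii) $\F\ne0$ if $\mathbf a=0$ and $\im\w>0$, or if
$\mathbf a\ne0$ and $\w=0$.}
The function $\tilde L=M-\gamma\kappa f$ solves (\ref{sound}) with $V$ omitted.
Therefore $\chi=Z/\tilde L$ obeys
\begin{equation}
(W\chi')'=WV\chi,\qquad W=\tilde L^2/L^2 .
\end{equation}
In the first case $\kappa=-v^2\sigma^2$, so $L/\sigma^2$ and $\tilde L/\sigma^2$
are positive for $0\le f\le1$. In the second case $L/\kappa$ and
$\tilde L/\kappa$ are positive, since $\gamma<\frac12$. So $W$ is positive and
bounded, and $\chi\not\equiv0$ because $M\neq0$. If $\F=0$, we may integrate by
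parts using (\ref{bc}) to get
\begin{equation}
\int_0^\infty W\big(|\chi'|^2+V|\chi|^2\big)\,dx=0 .
\end{equation}
In the first case $V=\sigma^2(1-v^2f)g$, and the left side divided by $\sigma$
has positive real part. In the second case $V>0$. Both are contradictions.

Steps (i) and (ii) prove the statement for $\mathbf a=0$. We now fix
$\mathbf a\neq0$ and $\mathbf v$, and define
\begin{equation}
\F_\tau(\w)=\F\big(-i\w,\,(\tau\mathbf a+\w\mathbf v)^2\big),\qquad0\le\tau\le1 .
\end{equation}

\medskip\noindent\emph{(iii) There is a radius $\w_*$, independent of $\tau$, such
that $\F_\tau\ne0$ for $\im\w\geq0$ and $|\w|\ge\w_*$.}
This is proved in the Appendix.

\medskip\noindent\emph{(iv) $\F_1$ has no zero with $\im\w\geq0$.}
For $0<\tau\le1$, steps (i)--(iii) exclude zeros on the real axis and outside
a fixed half-disc. By the argument principle, the number of zeros in the upper
half-plane is the same for all these $\tau$. Suppose it is positive, and pick a
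zero $\w_\tau$ for each $\tau$. As $\tau\to0$, every limit point of $\w_\tau$ is
a zero of $\F_0$ in the closed half-disc. Hence $\w_\tau\to0$ by (i) and (ii).

For small $\tau$ these zeros must then lie on the curve (\ref{Rdef}), which reads
$\kappa_s=(d-1)\w^2[1+2iN\w+\cO(\w^2)]$. Writing $\w_\tau=\tau z$, we obtain
\begin{equation}
D(z)\equiv(d-1)z^2-(\mathbf a+z\mathbf v)^2
=-2iN(d-1)\,\tau z^3\,\big[1+\cO(\tau z)\big].
\end{equation}
The real quadratic $D$ has a positive leading coefficient and $D(0)<0$. So its
roots $z_*$ are real and satisfy $z_*\,\partial_zD(z_*)>0$. Since $\tau z\to0$,
the variable $z$ stays bounded, and along a subsequence it tends to such a root.
Then
\begin{equation}
z-z_*=-2iN(d-1)\,\tau\,\frac{z_*^3}{\partial_zD(z_*)}\,\big[1+o(1)\big]
\end{equation}
has a negative imaginary part. This contradicts $\im\w_\tau>0$ and completes
the proof.

\section{Summary and discussion}

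We have obtained the sound dispersion relation of the black D0-D4 system
through sixth order in the momentum, exactly in the D0-brane density. We have
also shown that its 5d effective theory has no growing mode at any density or
real momentum, and that its spectrum obeys the causality bound.

In the convention (\ref{BB}), the first two terms of (\ref{disp}) give
\begin{equation}
v_s=\frac1{\sqrt5}\Big[1-\frac{2\A^2}{45U_\Lambda^6}+\cO(\A^4)\Big],\qquad
\Gamma_s=\frac52v_s^2(1-v_s^2)
=\frac25\Big[1-\frac{\A^2}{15U_\Lambda^6}+\cO(\A^4)\Big].
\end{equation}
The D0-branes slow the sound down, as found in \cite{WCH}, and they also reduce
$\Gamma_s$. The terms linear in $\A$ reported in \cite{CL} are absent, as the
symmetry $C\to-C$ of (\ref{L5}) requires. Those terms enter through an
$\A$-dependent shift of the exponent at the horizon. Once the vector
fluctuation is kept, the incoming behaviour is exactly $f^{-i\omega/4\pi T}$.

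The higher orders show an effect that first-order hydrodynamics cannot see.
The coefficient $P_3$ changes sign at $v_s^2=(2h_1-3)/25\approx0.084$, that is,
at $\cosh^2\alpha\approx2.71$. Below this density the phase velocity of long
waves rises with the momentum, and above it the phase velocity falls.

Our stability result concerns the linear modes of the classical theory
(\ref{L5}). It does not cover the supergravity fields outside this reduction,
such as higher harmonics on $S^4$, or the fields on the flavor D8-branes. It
would be interesting to extend the argument to them. It also remains open
whether $J_0$ and $J_1$ reduce to polygamma values like the other constants.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

In this appendix we prove step (iii) of section 6 by a Liouville
transformation and a comparison with Bessel functions \cite{Olver}. Let
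$\re\sigma\ge0$ with $|\sigma|$ large. Constants $c$ may depend on $d$,
$\mathbf a$ and $\mathbf v$, but not on $\sigma$ or $\tau$.

We have $\eta\equiv\kappa/\sigma^2=-v^2+\cO(1/|\sigma|)$. So $L/\sigma^2$ and
$1+\eta f$ stay away from zero, and (\ref{sound}) becomes
\begin{equation}
\Big(\frac ZL\Big)''=\big(\sigma^2\xi'^2+E\big)\frac ZL,\qquad
\xi=\int_0^x\sqrt{(1+\eta f)g}\;d\tilde x,\qquad
E=\frac{2L'^2}{L^2}+\frac{2L'}L ,
\end{equation}
with $|E|\le cf$. Let $\xi_0$ be the function $\xi$ at $\eta=-v^2$. It is real
and increasing. Because $f\sqrt g$ is integrable,
\begin{equation}
|\xi-\xi_0|\le\frac c{|\sigma|}\min(1,\xi_0).
\label{xi}
\end{equation}
Along the curve $\xi(x)$, the function $\Psi=\xi'^{1/2}Z/L$ satisfies
\begin{equation}
\partial_\xi^2\Psi=\Big[\sigma^2+\frac{d^2-1}{4\xi^2}+\mathcal V\Big]\Psi,
\qquad
\mathcal V=\frac E{\xi'^2}+\frac{\partial_\xi^2\,\xi'^{1/2}}{\xi'^{1/2}}
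-\frac{d^2-1}{4\xi^2}.
\end{equation}
Near the boundary, $\xi'^{1/2}$ is $\xi^{(1-d)/2}$ times a nonvanishing analytic
function of $\xi^d$. The double pole therefore cancels and $\mathcal V$ is
bounded. Near the horizon, the first two terms of $\mathcal V$ are $\cO(f)$.
These statements are uniform for $\eta$ near $-v^2$, so
$\int|\mathcal V|\,|d\xi|\le c$.

Suppose $\F_\tau=0$. By (\ref{bc}), $\Psi=\cO(\xi^{(d+1)/2})$ and
$\partial_\xi\Psi=\cO(\xi^{(d-1)/2})$ at the boundary. At the horizon $\Psi$ is
asymptotic to a nonzero multiple of $e^{-\sigma\xi}$. Thus $\Psi$ is bounded.
Its Wronskian with $\sqrt\xi\,I_{d/2}(\sigma\xi)$ vanishes at the boundary, and
its Wronskian with $\sqrt\xi\,K_{d/2}(\sigma\xi)$ vanishes at the horizon.
Variation of constants gives
\begin{equation}
\Psi(\xi)=-\int G(\xi,\tilde\xi)\,\mathcal V(\tilde\xi)\,\Psi(\tilde\xi)\,d\tilde\xi,
\qquad
G=\sqrt{\xi_<\xi_>}\;I_{d/2}(\sigma\xi_<)\,K_{d/2}(\sigma\xi_>),
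\label{inteq}
\end{equation}
where the two points are ordered by $x$.

By (\ref{xi}), the argument $z=\sigma\xi$ has $|\arg z|\le3\pi/4$. It differs
from $\sigma\xi_0$ by a bounded amount, and its modulus is comparable to
$|\sigma|\xi_0$. With $m=\min(1,|\sigma|\xi_0)$, the small and large argument
forms of the Bessel functions give
\begin{equation}
\big|z^{1/2}I_{d/2}(z)\big|\le c\,m^{\frac{1+d}2}e^{\xi_0\re\sigma},\qquad
\big|z^{1/2}K_{d/2}(z)\big|\le c\,m^{\frac{1-d}2}e^{-\xi_0\re\sigma}.
\end{equation}
Since $m$ and $\xi_0$ are nondecreasing in $x$, we get $|G|\le c/|\sigma|$. Then
(\ref{inteq}) implies $\sup|\Psi|\le c\,|\sigma|^{-1}\sup|\Psi|$, which is
impossible for $|\sigma|>c$.

\end{document}
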